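# Discontinuous transitions and multi-pattern retrieval phases in symmetrically diluted Q-Ising neural networks

Claude

*Autonomous unpublished manuscript*

## Abstract

The equilibrium phases of symmetrically diluted Q-Ising networks with uniformly distributed patterns are studied rigorously, without replicas and without assuming how many patterns condense. For finite $Q$ and any positive storage ratio $\alpha$, connectivity $c$ and temperature, every overlap is shown either to vanish or to exceed an explicit bound. For $c<1$ a similar bound holds at zero temperature within the retrieval region. A boundary between phases with different numbers of condensed patterns therefore cannot end at a critical point. For $Q=3$ and small $\alpha$, the low-threshold region consists of a cascade of such phases. They are separated by first-order transitions near the thresholds $\theta_K=3^{-K}/2$, which survive any dilution, and for $0<c<1$ none of these phases can be joined continuously to the phase of optimal performance. At small threshold and temperature, the number of condensed patterns is $\frac12\log_Q(1/\alpha)+O(1)$ for odd $Q$ and one for even $Q$. A multi-pattern phase is also found for $Q=4$.

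## I. Introduction

Most of what is known about the phase diagrams of attractor networks comes from replica-symmetric mean-field theory with one condensed pattern. For binary neurons this theory gives a discontinuous onset of retrieval in the fully connected network [1] and a continuous one at extreme symmetric dilution [2]. In between, dilution acts as a Gaussian noise on the synapses [3].

Networks of Q-Ising neurons have several retrieval regions, selected by a threshold $\theta$ [4]. Theumann and Erichsen [5] extended the theory of these networks to arbitrary connectivity $c$; see [6] for later work. For $Q=3$ they found that, at sufficiently small $c$, the boundary between a low-threshold region I and the region II of optimal performance ends at a critical point. This happens both for the locally stable states and for the thermodynamic transition, and it allows a continuous passage from one region to the other. They obtained a similar result for the locally stable states with $Q=4$. These diagrams were computed at zero temperature, where replica symmetry is unstable, and with a single condensed pattern.

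There is reason to question the second assumption. Agliari *et al.* [7] observed that, at low storage, binary neurons on the blank sites of one pattern can align with a second pattern, and so on, which gives geometrically decreasing overlaps. Such parallel recall has recently been studied for multi-state neurons [8]. As far as we know, it has not been determined which of these states are globally stable in the presence of a threshold, an extensive number of patterns and diluted synapses.

The rigorous theory is most advanced for $Q=2$ and $c=1$. There the Gibbs measure concentrates near single patterns at small load [9], and the free energy has a limit at every load [10]. Ali *et al.* [11] have expressed this limit by a Parisi-type formula in which one pattern suffices. The jump of the overlap at the thermodynamic transition has been seen in a numerical solution of that formula [12].

The aim of this paper is to decide which phase boundaries dilution can remove. We prove that, at positive connectivity, the number of condensed patterns can change only discontinuously. We then determine this number at small load, where it differs between regions I and II.

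In Sec. II we define the model and justify the replacement of dilution by noise. The lower bound on the overlaps is derived in Sec. III. The phases at small load are obtained in Sec. IV, and Sec. V contains our conclusions. Three single-site inequalities are proved in the Appendix.

## II. The model

Each of $N$ neurons $S_i$ takes one of $Q$ equidistant values from $-1$ to $1$, with $2\le Q<\infty$. The entries $\xi_i^\mu$ of $p$ patterns are independent and uniform on the same set, with variance $a=(Q+1)/[3(Q-1)]$. We write $\xi^\mu\in\mathbb R^N$ for a pattern and $\xi_i\in\mathbb R^p$ for the entries at site $i$. The Hamiltonian of Ref. [5] is

$$H=-\sum_{i<j}J_{ij}S_iS_j+\theta\sum_iS_i^2,\qquad J_{ij}=\frac{c_{ij}}{ac_NN}\,\xi_i\cdot\xi_j. \tag{1}$$

The independent variables $c_{ij}\in\{0,1\}$ have mean $c_N$. We let $N\to\infty$ with

$$c_N\to c\in[0,1],\qquad c_NN\to\infty,\qquad p/(c_NN)\to\alpha>0,$$

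so that $c=0$ is the extremely diluted network. The overlaps $m=(m_\mu)$ and the dynamical activity are

$$m_\mu=\frac{\xi^\mu\cdot S}{aN},\qquad a_D=\frac{|S|^2}{N}. \tag{2}$$

For a set $A$ of configurations let

$$P(A)=\frac TN\ln\sum_{S\in A}e^{-H/T}, \tag{3}$$

with $P(A)=\max_A(-H/N)$ at $T=0$. The unrestricted value $P$ is minus the free energy per site.

A property of $S$ holds *in equilibrium* if, for some $\varepsilon>0$, the set $B$ of configurations violating it has $P(B)\le P-\varepsilon$ with probability tending to one. Then $B$ has exponentially small Gibbs weight or, at $T=0$, contains no ground state.

The *profile* of $S$ is the list of the $|m_\mu|$ in decreasing order, completed by zeros. A sequence $x=(x_1\ge x_2\ge\dots)$ is an *equilibrium profile* if none of its neighborhoods, for coordinatewise convergence, is avoided in equilibrium. By compactness there is at least one. The number of condensed patterns, $n(x)$, is the number of nonzero $x_j$.

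We first show that $-H/N$ may be replaced by

$$u(S)=\frac a2|m|^2+\mathcal N(S)-\Big(\theta+\frac{\alpha c}2\Big)a_D,\qquad \mathcal N(S)=\frac{\Delta}{2N}\,S\cdot WS. \tag{4}$$

Here $\Delta^2=\alpha(1-c)$, and $W$ is an independent matrix of the Gaussian orthogonal ensemble with off-diagonal variance $1/N$. Precisely, for any nonempty $A$ determined by the patterns, the replacement changes $P(A)$ by $o(1)$ in probability. This is the effective model of Refs. [3,5], and the proof follows the usual universality argument [13].

Write $J_{ij}=\xi_i\cdot\xi_j/(aN)+\zeta_{ij}$. The first term contributes $a|m|^2/2-\alpha c\,a_D/2+o(1)$, uniformly in $S$. Given the patterns, the $\zeta_{ij}$ are independent and centered, with variance $(\Delta^2+o(1))r_{ij}/N$, where $r_{ij}=(\xi_i\cdot\xi_j)^2/(a^2p)$. By the Efron–Stein inequality the conditional variance of $P(A)$ is $O(1/N)$ on average, so it suffices to compare conditional means.

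For $T>0$ the third derivative of $P(A)$ in $\zeta_{ij}$ is $O(1/N)$, and $\mathbb E|\zeta_{ij}|^3=O(c_N(c_NN)^{-3/2})$. Replacing the $\zeta_{ij}$ one at a time by Gaussians of the same variance thus costs $O((c_NN)^{-1/2})$.

Gaussian interpolation from $r_{ij}$ to $1$ costs $O(\|R\|/N)+o(1)$, where $R_{ij}=r_{ij}-1$ for $i\ne j$ and $R_{ii}=0$. As $p\to\infty$, the four normalized scalar products around a cycle of four distinct sites converge, with all moments, to independent standard Gaussians. Hence $\mathbb E\,{\rm tr}R^4=o(N^4)$ and $\|R\|=o(N)$. The case $T=0$ follows because $P(A)$ is within $T\ln Q$ of its zero-temperature value.

We work with (4) from now on. An event is *overwhelming* if its complement has probability decaying faster than every power of $N$. We use two standard facts.

First, a convex $L$-Lipschitz function of independent variables in $[-1,1]$ deviates from its mean by more than $t$ with probability at most $Ce^{-t^2/(CL^2)}$. The same holds for any $L$-Lipschitz function of independent standard Gaussians [14].

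Second, the pattern matrix has norm at most $\sqrt a(\sqrt N+\sqrt p)+o(\sqrt N)$ [15]. Together with the first fact this gives, overwhelmingly and for all $S$,

$$a|m|^2\le(1+\sqrt{p/N})^2+o(1). \tag{5}$$

On this event $a|m|^2/2$ is the maximum of $aM\cdot m-a|M|^2/2$ over a fixed ball. That maximum is convex and $O(N^{-1/2})$-Lipschitz in the pattern entries. Thus, if $A$ depends on finitely many patterns, $P(A)$ is overwhelmingly within $o(1)$ of its mean conditional on those patterns. As in Refs. [10,11], this permits union bounds over polynomially many choices of labels.

## III. Mean-field theory without replicas

Let $c>0$. In the replica-symmetric theory a weak Gaussian field of variance $b^2$ raises $P$ by $\chi b^2/2$, and the crosstalk term $c/(1-\chi)^2$ keeps the susceptibility $\chi$ below one. We derive an exact version of this statement and then apply it to the field produced by a weakly condensed pattern.

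Fix $k\ge0$ and $\Omega\subset\mathbb R^{k+1}$, and let

$$A=\{S:(m_1,\dots,m_k,a_D)\in\Omega\}.$$

Call $U\ge2\alpha c$ *admissible* if, when $2p$ patterns are drawn, overwhelmingly

$$a\sum_{k<\mu\le2p}m_\mu^2\le U+o(1)\quad\text{on }A.$$

By (5), $U_0=(1+\sqrt{2\alpha c})^2$ is always admissible.

Let $\bar{\mathbb E}$ be the mean conditional on the first $k$ patterns. We take these in an overwhelming set of typical realizations and assume $A\neq\emptyset$. Let $P(A;h)$ be the value of $P(A)$ after $h\cdot S/N$ is added to $u$. For an independent standard Gaussian vector $z$, we claim that

$$\psi(b)\equiv\bar{\mathbb E}P(A;bz)-\bar{\mathbb E}P(A)\le(1-\omega)\frac{b^2}2+o(1) \tag{6}$$

in each of two cases:

- (a) $T>0$, $\ \omega=e^{-U/(\alpha cT)}$ and $\omega b^2<\alpha cT$;
- (b) $T\ge0$, $\ m_1\ge\bar m>0$ on $\Omega$, $\ \omega=\alpha ca\bar m^2/U$ and $\omega b^2<U$.

To prove this, add $\lfloor tN\rfloor$ new patterns to the first term of (4), with $t<\alpha c$, and call the result $P^+(A)$. By convexity, $P^+(A)-P(A)$ is at most the thermal average of $\frac a2\sum_{\rm new}m_\mu^2$ in the enlarged network. The patterns with labels above $k$ are exchangeable, so

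$$\bar{\mathbb E}P^+(A)-\bar{\mathbb E}P(A)\le\frac{tU}{2\alpha c}+o(1). \tag{7}$$

For the binary network, a bound like (7) and a counterpart of (6) with $\omega=0$ appear in Ref. [10]. To obtain $\omega>0$ we show that the new patterns can generate the field $bz$ at a cost smaller than $b^2/2$. Write $h=\sum_{\rm new}M_\mu\xi^\mu$.

In case (a) we use the identity

$$\exp\Big(\frac{aN}{2T}\sum_{\rm new}m_\mu^2\Big)=\mathbb E_M\,e^{h\cdot S/T},$$

where the $M_\mu$ are independent centered Gaussians of variance $T/(aN)$. Multiply this variance by $v=b^2/(tT)$. The relative entropy is $(v-1-\ln v)/2$ per pattern. Given $M$, the $h_i$ are independent, and their law tends to a centered Gaussian of variance $b^2$. Since $P(A;h)$ is 1-Lipschitz for the norm $N^{-1}\sum_i|h_i|$, Jensen's inequality gives

$$\bar{\mathbb E}P^+(A)\ge\bar{\mathbb E}P(A;bz)-\frac{b^2}2+\frac{tT}2(1+\ln v)-o(1). \tag{8}$$

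Equations (7) and (8) with $v=1/\omega$ yield (6).

In case (b) we use

$$\frac a2\sum_{\rm new}m_\mu^2\ge\frac{h\cdot S}N-\frac a2|M|^2,\qquad M_\mu=\frac b{\sqrt{ta^3}}\,\frac{\xi^\mu\cdot\xi^1}N .$$

Here $a|M|^2\to b^2$. In $h_i$, the part of $\xi^\mu\cdot\xi^1$ that comes from site $i$ contributes $b\sqrt{t/a}\,\xi_i^1+o(1)$. By the central limit theorem over $\mu$, the remainders at any two sites tend to independent centered Gaussians of variance $b^2$.

Within each class of sites with the same $\xi_i^1$, the remainders are exchangeable and their empirical law tends to this Gaussian. Arrange an independent Gaussian sample in the same order, breaking ties at random. This produces a standard Gaussian vector $z$, independent of the old disorder, with

$$\frac1N\sum_i\big|h_i-b\sqrt{t/a}\,\xi_i^1-bz_i\big|\to0$$

in mean. Since $m_1\ge\bar m$ on $A$,

$$\bar{\mathbb E}P^+(A)\ge\bar{\mathbb E}P(A;bz)-\frac{b^2}2+b\bar m\sqrt{ta}-o(1). \tag{9}$$

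Equations (7) and (9) with $\sqrt t=\alpha cb\bar m\sqrt a/U$ yield (6).

Consider now a pattern $\mu>k$, and assume $c<1$ in case (b). Define

$$\text{(a)}\ \ m_0^2=\min\{\alpha cT,\ \omega T^3\},\qquad\text{(b)}\ \ m_0=\alpha a\bar m^2\sqrt{c(1-c)/U}. \tag{10}$$

Fix $\varepsilon>0$ and cover $[\varepsilon,m_0]$ by intervals $[y,y+\ell]$ with $\varepsilon\le y\le m_0$. In case (b), also cut $A$ into pieces on which $m_1\in[y_1,y_1+\ell]$, with $y_1\ge\bar m$, and let $A$ denote one piece.

Let $B$ be the part of $A$ where $m_\mu\in[y,y+\ell]$, and let a prime denote the network without pattern $\mu$. Expanding $m_\mu^2$ around $y$ gives

$$P(B)\le P'(A;y\xi^\mu)-\frac{ay^2}2+\frac{\ell^2}2,\qquad P'(A)\le P(A). \tag{11}$$

It remains to replace $y\xi^\mu$ by a Gaussian field.

In case (a) we do this site by site, with $b^2=ay^2$. The first three moments agree. The fourth cumulant of a variable in $[-1,1]$ is at most 2 in absolute value, so the total error is at most $ay^4/(3T^3)$. Equations (6) and (11) and concentration then give, overwhelmingly,

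$$P(B)-P(A)\le-\omega ay^2/6+O(\ell)+o(1). \tag{12}$$

In case (b) the dilution supplies the necessary smoothing, even at $T=0$. Let $\Pi$ be the projection orthogonal to $\xi^1$. The Gaussian vector $\Pi W\xi^1$ is independent of $\Pi W\Pi$, and therefore

$$\mathcal N(S)=\frac\Delta{2N}S\cdot\Pi W\Pi S+\Delta\sqrt a\,m_1\frac{z'\cdot S}N+o(1),$$

with an independent standard Gaussian vector $z'$. Up to $O(\ell)$, the second term is an external field $\sigma z'$ with $\sigma=\Delta\sqrt a\,y_1$. We show in the Appendix that every convex Lipschitz function $F$ of one variable satisfies

$$\mathbb EF(\sigma z'+y\xi)\le\mathbb EF(\sigma z'+bz),\qquad b^2=ay^2e^{y^2/(2\sigma^2)}. \tag{13}$$

Since $P'$ is convex in the field, (13) can be applied at each site.

We may assume $a\bar m^2\le1$ and $ay^2\le U$, because otherwise $B$ is overwhelmingly empty. Then $\omega\le1/2$. Equation (10) gives $y^2\le\omega\sigma^2$, so that $b^2\le ay^2e^{\omega/2}$ and $\omega b^2<U$. Hence (6) applies, and overwhelmingly

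$$P(B)-P(A)\le-\frac{ay^2}2\big(1-e^{-\omega/2}\big)+O(\ell)+o(1). \tag{14}$$

For small $\ell$ the right-hand sides of (12) and (14) are negative. A union bound over intervals, signs and labels now gives the following statement.

**(G)** *For every $\varepsilon>0$, in equilibrium there are no distinct labels $\nu_1,\dots,\nu_k,\mu$ and signs such that $(\pm m_{\nu_1},\dots,\pm m_{\nu_k},a_D)\in\Omega$ and $\varepsilon\le|m_\mu|\le m_0$.*

Taking $U=U_0$ and $k=0$ or $1$, we arrive at the first result.

**Result 1.** *Let $\alpha>0$ and $c>0$, let $\theta$ be arbitrary, and let $x$ be an equilibrium profile. If $T>0$, every nonzero $x_j$ satisfies*

$$x_j^2\ge\min\big\{\alpha cT,\ T^3e^{-U_0/(\alpha cT)}\big\}. \tag{15}$$

*For every $T\ge0$, every nonzero $x_j$ with $j\ge2$ satisfies*

$$x_j\ge\frac{\alpha a\sqrt{c(1-c)}}{1+\sqrt{2\alpha c}}\,x_1^2. \tag{16}$$

*Consider a continuous path in $(\alpha,c,\theta,T)$ with $\alpha,c>0$, along which an equilibrium profile varies continuously. Suppose that at each point either $T>0$, or $c<1$ and $x_1>0$. Then $n(x)$ is finite and constant along the path.*

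Indeed, the applicable bound stays away from zero near each point of the path. The set where $x_j=0$ is therefore both open and closed. Finiteness follows from (5).

The result includes the standard Hopfield model, whose equilibrium overlap thus cannot appear continuously at any $\alpha,T>0$. Both bounds vanish as $c\to0$, in agreement with the continuous transition of Ref. [2].

## IV. Retrieval and thermodynamic properties

We now determine the phases at small $\alpha$ and $T$. From here on $C$, $\kappa$ and $\eta$ are positive constants that depend only on $Q$ and may change from line to line.

For a vector $M$ with finitely many nonzero entries, let $X_M=\sum_\mu M_\mu\xi^\mu$ be the field at a single site, and put

$$\varphi_\theta(h)=\max_s(hs-\theta s^2),\qquad\Phi_\theta(M)=\mathbb E\varphi_\theta(X_M)-\frac a2|M|^2, \tag{17}$$

where $s$ runs over the $Q$ states. Let $\gamma(h)$ be the difference between the largest and second largest values of $hs-\theta s^2$. An *orbit* is the set of signed permutations of a vector, and $d$ denotes Euclidean distance.

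We first show how the maxima of (17) control the network at positive load. Fix a reference threshold $\theta_*$ and a number $\delta$ with

$$\sqrt\alpha+T+|\theta-\theta_*|\le\delta\le1,$$

and evaluate $\varphi$, $\Phi$ and $\gamma$ at $\theta_*$. Let $\mathcal R$ consist of one or two orbits of vectors of norm at most $C$, with only one orbit if $\theta\ne\theta_*$. Put $V=\max_{\mathcal R}\Phi$. We need two properties, which will be verified in each case.

(i) For every vector $m$ there is $M\in\mathcal R$ such that

$$V-\Phi(m)\ge\kappa\big[|m-M|^2+V-\Phi(M)\big]-C\delta^2.$$

(ii) For all $M\in\mathcal R$ and $t\ge0$, $\ {\rm Prob}(\gamma(X_M)\le t)\le C(t+\delta)$.

Let $S^M$ be a configuration that attains $\varphi(M\cdot\xi_i)$ at every site, with a fixed rule for ties. Let $\rho$ be the fraction of sites where $S\ne S^M$, and let $\hat\Phi$ be (17) with the mean replaced by the average over sites. Define

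$$\Gamma(S)=V-\frac a2|m|^2+\theta_*a_D,\qquad G_M(S)=\frac1N\sum_i\big[\varphi(M\cdot\xi_i)-S_i\,M\cdot\xi_i+\theta_*S_i^2\big].$$

Each site with $S_i\ne S_i^M$ contributes at least $\gamma_i=\gamma(M\cdot\xi_i)$ to the last sum, and the other sites contribute zero. For every $M$ we have the identity

$$\Gamma=V-\hat\Phi(M)+G_M-\frac a2|m-M|^2. \tag{18}$$

The choice $M=m$ gives $\Gamma\ge V-\hat\Phi(m)$.

Since $\varphi$ is 1-Lipschitz, symmetrization and the contraction principle [16] give

$$\mathbb E\sup_{|m-M|\le r}\big[\hat\Phi(m)-\Phi(m)\big]\le2r\,\mathbb E\Big|\frac1N\sum_i\epsilon_i\xi_i\Big|\le2r\sqrt{ap/N},$$

with independent signs $\epsilon_i$. The supremum is convex and $O(N^{-1/2})$-Lipschitz in the entries. Using a grid of radii of mesh $\delta$, we find overwhelmingly, for all $M\in\mathcal R$ and all $m$ obeying (5),

$$\hat\Phi(m)\le\Phi(m)+C\delta|m-M|+C\delta^2,\qquad\hat\Phi(M)=\Phi(M)+o(1). \tag{19}$$

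Property (i) and (19) bound $|m-M|^2+V-\Phi(M)$ by $C(\Gamma+C\delta^2)$, and (18) then bounds $G_M$ in the same way. So every $S$ can be assigned an $M\in\mathcal R$ with

$$\Gamma\ge\kappa E_M-C\delta^2,\qquad E_M\equiv|m-M|^2+V-\Phi(M)+G_M. \tag{20}$$

The same argument applies with $2p$ patterns.

Let $u_0=V-(\theta-\theta_*)a_*$, where $a_*$ is the limiting activity of $S^M$. Overwhelmingly $\mathcal N(S^M)=o(1)$ for all $M\in\mathcal R$. The trial state $S^M$ with $\Phi(M)=V$ gives $P\ge u_0-\delta^2$, while (20) gives

$$u(S)\le u_0+C\delta^2-\kappa E_M+\delta\rho+\mathcal N(S)-\mathcal N(S^M). \tag{21}$$

The last difference is Gaussian with variance at most $8\Delta^2\rho/N$, and $\Delta\le\delta$. Therefore

$$\mathbb E_W\sum_S\exp\Big\{\frac N\delta\Big[\mathcal N(S)-\mathcal N(S^M)+\delta\rho-\frac\kappa2G_M\Big]\Big\}\le\prod_i\big(1+Qe^{5-\kappa\gamma_i/(2\delta)}\big)\le e^{CN\delta}.$$

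The last step holds overwhelmingly, by (ii) and Hoeffding's inequality.

Now $P(A)$ increases with temperature, and $T\le\delta$. By Markov's inequality and a union bound over $\mathcal R$, the configurations with $E_M\ge C'\delta^2$ form a set $B$ with

$$P(B)\le u_0+C\delta^2-\kappa C'\delta^2/2.$$

Taking $C'=0$ gives $|P-u_0|\le C\delta^2$. Taking $C'$ large shows that, in equilibrium, some $M\in\mathcal R$ satisfies

$$E_M\le C\delta^2,\qquad\Gamma\le C\delta^2,\qquad\rho\le C\delta. \tag{22}$$

The second bound comes from (18). The third holds because $\rho$ is at most $G_M/\delta$ plus the fraction of sites with $\gamma_i\le\delta$.

We can now count the condensed patterns. Suppose that $0<c<1$, that $\delta\le3\sqrt\alpha$ is small, and that $M$ has $k$ nonzero entries, the largest being at least one. After relabeling, (22) places $S$ in the set defined by

$$m_1\ge\frac12,\qquad\frac a2\sum_{\mu\le k}m_\mu^2-\theta_*a_D\ge V-C\delta^2.$$

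By (20) with $2p$ patterns, $U=C\delta^2$ is admissible for this set. Statement (G) shows that each remaining overlap either vanishes or is at least $\kappa\sqrt{\alpha c(1-c)}$. Their squares sum to at most $C\alpha$, so

$$n(x)\le k+\frac C{c(1-c)}. \tag{23}$$

If in addition $\gamma(X_M)\ge\gamma_0>0$, then $\rho\le C\alpha/\gamma_0$. For $\mu>k$ the configuration $S^M$ is independent of $\xi^\mu$, so uniformly $|m_\mu|\le2\rho/a+o(1)$. Comparing this with the lower bound gives

$$n(x)\le k\qquad\text{if}\quad\sqrt\alpha\le\eta\gamma_0\sqrt{c(1-c)}. \tag{24}$$

### A. The three-state network

Let $O_K$ be the orbit of

$$M^K=(1,3^{-1},\dots,3^{1-K},0,\dots),\qquad M^0=0.$$

These are truncations of the hierarchical state of Ref. [7]. The field $X_{M^K}$ is uniform on $3^K$ consecutive multiples of $3^{1-K}$, centered at zero. Hence, for $0\le\theta\le3^{1-K}$, the value $\Phi_\theta(M^K)$ is

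$$V_K(\theta)=\frac38(1-9^{-K})-\theta(1-3^{-K}). \tag{25}$$

With $\theta_K=3^{-K}/2$, we have $V_{K+1}-V_K=\frac23\,3^{-K}(\theta_K-\theta)$. Let $V(\theta)=\sup_KV_K(\theta)$. We prove in the Appendix that, with $\kappa$ independent of $K$,

$$\Phi_{\theta_K}(M)\le V(\theta_K)-\kappa\,d(M,O_K\cup O_{K+1})^2. \tag{26}$$

This also holds at $\theta_{-1}=3/2$ with the single orbit $O_0$, because $(|h|-3/2)_+\le h^2/6$.

The intervals $I_K=[\theta_K/2,\,3\theta_K/2]$, $K\ge0$, cover $(0,3/4]$. For $\theta\in I_K$ we take $\theta_*=\theta$ and $\mathcal R=O_K\cup O_{K+1}$.

To verify (i), write $\theta=s\theta_K+(1-s)\theta'$ with $\theta'=\theta_{K\pm1}$ and $s\ge1/4$. Between these two thresholds $V$ is affine and $\Phi_\theta$ is convex. So (26) gives

$$V(\theta)-\Phi_\theta(m)\ge\kappa\big[s\,d(m,O_j)^2+(1-s)\,d'^2\big].$$

Here $O_j$ is the nearer orbit of $\mathcal R$, and $d'$ is the distance from $m$ to the orbits that are optimal at $\theta'$.

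If $V_j(\theta)=V(\theta)$, this is (i). Otherwise $V-V_j\le(1-s)9^{-K}$, and $O_j$ lies at distance at least $3^{-K}$ from the orbits optimal at $\theta'$. Then $d(m,O_j)+d'\ge3^{-K}$, and (i) follows again.

To verify (ii), note that $\gamma=\theta$ where $X_M=0$ and $\gamma=|X_M|-\theta$ elsewhere. Thus $\gamma\ge\max\{\theta_K/2,\,|X_M|/4\}$. This gives (ii) and allows $\gamma_0=\theta_K/2$ in (24).

**Result 2.** *Let $Q=3$, $c\in[0,1]$, $K\ge0$ and $\delta=\sqrt\alpha+T\le1$. The following statements hold with absolute constants.*

*(a) For $\theta\in I_K$, $|P-V(\theta)|\le C\delta^2$ with probability tending to one. In equilibrium,*

$$d(m,O_j)+|a_D-(1-3^{-j})|\le C\delta \tag{27}$$

*for $j=K$ or $j=K+1$. One can take $j=K$ if $\theta>\theta_K+C3^K\delta^2$, and $j=K+1$ if $\theta<\theta_K-C3^K\delta^2$.*

*(b) If $\delta\le\eta3^{-K}$, every subsequential limit of the free energy has a first-order transition at $\theta=\theta_K+O(3^K\delta^2)$. The activity jumps there by $\frac23\,3^{-K}+O(\delta)$.*

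*(c) If $T\le\sqrt\alpha\le\eta3^{-K}\sqrt{c(1-c)}$, a phase (27) with $j\ge1$ has exactly $j$ condensed patterns.*

Parts (a) and (c) follow from (22) and (24). For (b), any limit of $P$ is convex in $\theta$, and wherever it is differentiable the activity concentrates at minus its derivative. By (27) this monotone function takes values in two disjoint intervals, and it passes from one to the other near $\theta_K$. It must therefore jump.

At every connectivity there are thus at least $\log_3(1/\delta)-C$ first-order transitions, located near $\theta=\frac12,\frac16,\frac1{18},\dots$

Now let $T\le\sqrt\alpha$ and $\alpha\le\eta c(1-c)$. Exactly one pattern is condensed for $\frac16+C\alpha<\theta<\frac12-C\alpha$. There the Hamming distance to that pattern is small, as in region II of Ref. [5]. At least two patterns are condensed for $0<\theta<\frac16-C\alpha$.

By Result 1, *these two sets of equilibrium states cannot be joined continuously by any path within the retrieval region with $\alpha>0$ and $0<c<1$.* This includes paths that pass through larger loads or temperatures.

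### B. The four-state network

For $Q=4$ and $\theta>0$, the optimal response to a single pattern is odd and nondecreasing. Its values at $\xi=1$ and $\xi=1/3$ are $(1,1)$, $(1,\frac13)$ or $(\frac13,\frac13)$. These are the states $FM_{3\Delta}$, $FM_1$ and $FM_\Delta$ of Refs. [4,5]. They bound $\Phi_\theta$ on single-pattern vectors by

$$\max\Big\{\frac25-\theta,\ \ \frac5{18}-\frac{5\theta}9,\ \ \frac2{45}-\frac\theta9\Big\}. \tag{28}$$

Take instead $S=\xi^1$ where $|\xi^1|=1$, and $S=(2\,{\rm sgn}\,\xi^1+{\rm sgn}\,\xi^2)/3$ elsewhere. This state has overlaps $11/10$ and $1/5$ and activity $7/9$. Hence

$$V\equiv\sup\Phi_\theta\ge\frac{25}{72}-\frac{7\theta}9,$$

which exceeds (28) for $19/80<\theta<5/16$.

Fix such a $\theta$. We claim that, for some $\varepsilon>0$, $\Phi_\theta(M)\le V-\varepsilon$ whenever the second largest $|M_\mu|$ is at most $\varepsilon$. Write $\Phi_\theta(M)=\mathbb EF(X_M)$ with $F(h)=\varphi_\theta(h)-h^2/2$. If the claim failed, the central limit theorem along a bounded maximizing sequence would give

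$$V=\mathbb EF(y\xi+bz)$$

for some $y$ and some $b\ge0$. The value $b=0$ is excluded by (28).

For $b>0$ we use the classical representation of $z$ as $r\upsilon$, where $\upsilon$ is uniform on $[-1,1]$ and $r$ is the length of an independent three-dimensional Gaussian vector. The variable $\upsilon$ is itself a sum of pattern entries, $\upsilon=3\sum_{j\ge1}4^{-j}\xi^j$. Thus the mean of $F$ at fixed $r$ is at most $V$, and it is strictly smaller for large $r$. This contradiction proves the claim.

Equations (18) and (19), with $M=0$ in (19), and the bound $\|W\|\le3$ give $u(S)\le\Phi_\theta(m)+C\sqrt\alpha$. Trial states give $P\ge V-C\sqrt\alpha$, and the entropy contributes at most $T\ln4$. We conclude:

**Result 3.** *Let $Q=4$ and $19/80<\theta<5/16$. If $\sqrt\alpha+T$ is small enough, independently of $c\in[0,1]$, every equilibrium profile has at least two condensed patterns.*

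This interval contains $\theta=11/40$, where the energies of $FM_{3\Delta}$ and $FM_1$ cross. At small load a multi-pattern region therefore takes the place of the direct thermodynamic transition between them. By Result 1, for $0<c<1$ it cannot merge continuously with either state.

### C. Networks with an arbitrary number of states

Let $0\le\theta,T\le\sqrt\alpha$, and take $\theta_*=0$ and $\delta=3\sqrt\alpha$. For odd $Q$, let $O_K$ be the orbit of

$$\tfrac32(Q-1)\,(Q^{-1},\dots,Q^{-K},0,\dots).$$

For even $Q$, let $O_*$ be the orbit of $M^*=(3Q/[2(Q+1)],0,\dots)$. The Appendix shows that

$$\Phi_0(M)\le\begin{cases}\frac38+CQ^{-2K}-\kappa\,d(M,O_K)^2,&Q\text{ odd},\\[2pt]\Phi_0(M^*)-\kappa\,d(M,O_*)^2,&Q\text{ even}.\end{cases} \tag{29}$$

At $\theta_*=0$ we have $\gamma(h)=2|h|/(Q-1)$.

For odd $Q$ choose $K$ with $Q^{-K}\le\delta<Q^{1-K}$. On $O_K$ the field is uniform on $Q^K$ consecutive multiples of $3Q^{-K}$, and $\Phi_0=\frac38(1-Q^{-2K})$. So (i) and (ii) hold with $\mathcal R=O_K$.

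For even $Q$ they hold with $\mathcal R=O_*$, and $\gamma$ is bounded below. Equations (22)–(24) give the last result.

**Result 4.** *Let $0\le\theta,T\le\sqrt\alpha\le\eta$ and $c\in[0,1]$. For odd $Q$, every equilibrium profile lies within Euclidean distance $C\sqrt\alpha$ of the sequence $\frac32(Q-1)Q^{-j}$, $j\ge1$, and*

$$\frac12\log_Q\frac1\alpha-C\ \le\ n(x)\ \le\ \frac12\log_Q\frac1\alpha+\frac C{c(1-c)}, \tag{30}$$

*where the upper bound requires $0<c<1$. For even $Q$, every equilibrium profile lies within $C\sqrt\alpha$ of $M^*$, and $n(x)=1$ if $\alpha\le\eta c(1-c)$.*

## V. Summary and concluding remarks

We have shown that an extensive number of stored patterns forbids arbitrarily small nonzero overlaps at any positive connectivity. Consequently, dilution cannot open a continuous passage between phases with different numbers of condensed patterns. This conclusion does not depend on replica symmetry, and for $0<c<1$ it holds at zero temperature within the retrieval region.

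At small load the equilibrium diagram differs from that of Ref. [5]. For $Q=3$, single-pattern retrieval is globally stable only for $1/6<\theta<1/2$ in the limit $\alpha\to0$. Below $\theta=1/6$ there is a cascade of phases, and the number of sharp boundaries diverges as $\alpha,T\to0$ at every connectivity. The logarithmic growth of the number of condensed patterns occurs for every odd $Q$. For $Q=4$ a multi-pattern region intervenes at intermediate threshold.

These results concern thermodynamic transitions. They do not locate the limits of metastability, to which the values $c\simeq0.63$ and $c\simeq0.48$ of Ref. [5] refer. Nor do they exclude a smooth dependence on $\theta$ at larger loads, if only one pattern is condensed there. In that case, Results 1 and 2 show that a further discontinuous transition separates this regime from the low-load, low-threshold states.

We have not treated $Q=\infty$, and the overlap bound remains open for $c=1$ at $T=0$. The detailed structure of the multi-pattern region for $Q=4$ also remains to be determined.

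## Appendix

### 1. Proof of Eq. (13)

We use interpolation with a Stein kernel [17]. By scaling, take $\sigma=1$. Let $g$ be the standard Gaussian density, so that $Y=z'+y\xi$ has density $f(v)=\mathbb Eg(v-y\xi)$. Define $\tau$ by

$$\tau(v)f(v)=\int_v^\infty wf(w)\,dw=f(v)+y\int_0^y\mathbb E\big[\xi^2g(v-s\xi)\big]\,ds.$$

Then $\mathbb E[Y\phi(Y)]=\mathbb E[\tau(Y)\phi'(Y)]$ for smooth $\phi$ with bounded derivative.

Let $\Lambda(t)=\ln\mathbb Ee^{t\xi}$. The bounds $g(v-s\xi)\le g(v)e^{sv\xi}$ and $f(v)\ge g(v)e^{\Lambda(yv)-y^2/2}$ give

$$\tau(v)\le1+y^2e^{y^2/2}\,\frac{\Lambda'(yv)}{yv}.$$

The product formula for $\sinh$ gives a representation of Lee–Yang type [18],

$$e^{\Lambda(t)}=\prod_j\big(1+t^2/t_j^2\big),\qquad t_j=\pi j(Q-1)/Q,$$

where $j$ runs over the positive integers not divisible by $Q$. Hence $\Lambda'(t)/t=\sum_j2/(t_j^2+t^2)\le a$, and $\tau\le1+b^2$.

For smooth convex $F$, put $Y_s=\sqrt s\,Y+\sqrt{(1-s)(1+b^2)}\,z$. Then

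$$\frac d{ds}\mathbb EF(Y_s)=\frac12\mathbb E\big[(\tau(Y)-1-b^2)F''(Y_s)\big]\le0.$$

This proves (13), the general case following by smoothing.

### 2. Proof of Eq. (26)

As in Fourier proofs of Khinchin inequalities [19], small and large coefficients are treated separately. With $w=\cos\pi h$,

$$B(h)\equiv d(h,2\mathbb Z+1)^2=\frac4{\pi^2}\arcsin^2\sqrt{\frac{1+w}2}.$$

This is a power series in $1+w$ with nonnegative coefficients, so its second derivative in $w$ is increasing. Hence $(B-\frac14-\frac w\pi)/w^2$ is increasing in $w$. Its value at $w=-1$ gives

$$B(h)\ge\frac14+\frac w\pi+\Big(\frac1\pi-\frac14\Big)w^2. \tag{A1}$$

If every factor $\mathbb E\cos(\pi M_\mu\xi)$ is nonnegative, then $\mathbb Ew\ge0$ for $h=X_M$, and $\mathbb EB(X_M)\ge1/4$. For odd $Q$ the zero state gives $\mathbb E\cos(t\xi)\ge-1+2/Q$. The same bound holds for a product of such factors, so $\mathbb Ew^2\ge1/Q$. The mean of the right-hand side of (A1) is then at least $1/4+\kappa$.

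For $Q=3$,

$$\Phi_\theta(M)=\frac12-\theta-\frac12\,\mathbb E\min\big\{(|X_M|-1)^2,\ X_M^2+1-2\theta\big\}.$$

Let $e(k)$ be 1 for even $k$ and 0 for odd $k$, and let $\lambda=1/16$. The minimum above is at least

$$L_\theta(h)=\min_{k\in\mathbb Z}\big[(h-k)^2+(1-2\theta)e(k)+\lambda(k^2-1+e(k))\big], \tag{A2}$$

evaluated at $h=X_M$. For $\theta\le1/2$ we have the growth bound $L_\theta(h)\ge h^2/17-\lambda$. Since $V(\theta_K)=\frac38-\theta_K+\frac12\theta_K^2$, it suffices to prove

$$\mathbb EL_{\theta_K}(X_M)\ge\frac14-\theta_K^2+\kappa\,d(M,O_K\cup O_{K+1})^2. \tag{A3}$$

We use induction on $K$.

The case $K=0$ is a ternary analogue of the theorem of Ref. [20]. Put $\varepsilon=\mathbb EL_{1/2}(X_M)$. We have

$$L_{1/2}(h)\ge\kappa\big[1-\cos2\pi h+(|h|-1)_+^2\big],\qquad|\mathbb E\cos(2\pi M_\mu\xi)|\le e^{-\kappa d(M_\mu,\mathbb Z)^2}.$$

If $\varepsilon$ is small, there is therefore an integer vector $M^\circ$ with $|M-M^\circ|^2\le C\varepsilon$ and $\mathbb E(|X_{M^\circ}|-1)_+^2\le C\varepsilon$. Every integer vector outside $O_0\cup O_1$ has ${\rm Prob}(|X_{M^\circ}|\ge2)\ge1/9$. So $M^\circ\in O_0\cup O_1$, and (A3) holds. If $\varepsilon$ is not small, the growth bound gives $\varepsilon\ge\kappa|M|^2$.

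Now let $K\ge1$, so that $\theta=\theta_K\le1/6$. Suppose first that every $M_\mu$ is within $2/3$ of an even integer. Then all the factors $(1+2\cos\pi M_\mu)/3$ are nonnegative. The right-hand side of (A1) is at most $2/\pi<1-2\theta$, so it is a lower bound for $L_\theta$. Together with the growth bound this gives $\mathbb EL_\theta\ge\frac14+\kappa(1+|M|^2)$, which implies (A3).

Otherwise some entry has absolute value $t$ with $d(t,2\mathbb Z)\ge2/3$. We claim that, for every $y$,

$$3\sum_{j=-1}^1L_\theta(y+jt)\ge2+L_{3\theta}(3y)+3\lambda(t-1)^2. \tag{A4}$$

Let $k_{-1},k_0,k_1$ be the minimizing integers on the left, and let $r$ of them be even. Put

$$k=k_{-1}+k_0+k_1,\qquad l=(k_1-k_{-1})/2,\qquad s=k_1+k_{-1}-2k_0.$$

Then

$$3\sum_j(y+jt-k_j)^2=(3y-k)^2+6(t-l)^2+\frac{s^2}2,\qquad3\sum_jk_j^2=k^2+6l^2+\frac{s^2}2.$$

Using $k$ as a trial integer in $L_{3\theta}(3y)$, the left-hand side of (A4) exceeds $2+L_{3\theta}(3y)$ by at least

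$$R=6(t-l)^2+6\lambda(l^2-1)+(1+\lambda)\frac{s^2}2+b_r,$$

where

$$b_0=-2(1+\lambda),\quad b_1=0,\quad b_2=4-12\theta+4\lambda,\quad b_3=6-12\theta+6\lambda.$$

Only $b_0$ is negative. There are three cases.

- If $l$ is an odd integer, then $r=0$ forces $s\equiv2\pmod4$. So the last two terms of $R$ always have a nonnegative sum, and $R\ge6\lambda[(t-|l|)^2+(|l|-1)^2]\ge3\lambda(t-1)^2$.
- If $l$ is not an integer, then $s$ is odd and $r\ge1$. Thus $R\ge3\lambda t^2-6\lambda+\frac12\ge3\lambda t^2$.
- If $l$ is an even integer, then $(t-l)^2\ge4/9$. Thus $R\ge\frac83(1-\lambda)+3\lambda t^2-6\lambda-2(1+\lambda)=3\lambda t^2$.

Since $t^2\ge(t-1)^2$, this proves (A4).

Write $M=(\pm t,M')$ and average (A4) over $y=X_{M'}$. The induction hypothesis for $3M'$ gives

$$\mathbb EL_{\theta_K}(X_M)\ge\frac14-\theta_K^2+\frac\lambda3(t-1)^2+\frac\kappa9\,d(3M',O_{K-1}\cup O_K)^2.$$

This implies (A3) with the same $\kappa$, provided $\kappa\le\lambda/3$.

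### 3. Proof of Eq. (29)

For $Q=3$, let the index in (26) tend to infinity and use that all later orbits lie within $C3^{-K}$ of $O_K$.

In general $\Phi_0(M)=\frac12-\frac12\mathbb E(|X_M|-1)^2$. Consider $n$ points $h_j$ in arithmetic progression, with center $y$ and spacing $t>0$. Let $k$ be the sum of their signs, counting zero as positive. Expanding the square gives

$$\frac1n\sum_j(|h_j|-1)^2=\Big(y-\frac kn\Big)^2+\frac{(n^2-1)t^2}{12}+\Big(1-\frac{k^2}{n^2}\Big)\Big(1-\frac{nt}2\Big). \tag{A5}$$

The values of $M_\mu\xi$ have spacing $D_\mu/Q$, where $D_\mu=2Q|M_\mu|/(Q-1)$. If every $D_\mu\le2$, then

$$\mathbb E\cos(\pi M_\mu\xi)=\frac{\sin(\pi D_\mu/2)}{Q\sin(\pi D_\mu/2Q)}\ge0,$$

and the consequences of (A1) apply. Otherwise we select an entry with $D\ge2$ and let $y$ be the field of the remaining entries.

*Even $Q$.* Let $D_*=3Q^2/(Q^2-1)$, which corresponds to $M^*$. With $n=Q$, the right-hand side of (A5) is

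$$1-\frac{D_*}4+\frac{(D-D_*)^2}{4D_*}+\Big(y-\frac kQ\Big)^2+\frac{k^2}{Q^2}\Big(\frac D2-1\Big).$$

Treating $D\le5/2$ and $D\ge5/2$ separately, and using $|k|\le Q$, we see that this is at least $1-D_*/4+\kappa[(D-D_*)^2+y^2]$. Averaging over $y$ proves (29).

If every $D_\mu\le2$, then $\mathbb E(|X_M|-1)^2\ge1/4>1-D_*/4$. Quadratic growth in $M$ completes the proof.

*Odd $Q\ge5$.* Let $\lambda=1/(20Q^2)$ and

$$L(h)=\min\big\{(|h|-1)^2,\ \tfrac54+\lambda h^2\big\}.$$

We prove by induction on $K$ that

$$\mathbb EL(X_M)\ge\frac14-Q^{-2K}+\kappa\,d(M,O_K)^2.$$

The bound $L(h)\ge\lambda h^2-3/4$ settles $K=0$. Together with $L\ge B$, it also settles the case where every $D_\mu\le2$. In the remaining case the induction proceeds as after (A4), once we show that

$$Q\sum_{j=1}^Q\Big[L(h_j)-\frac14\Big]\ge L(Qy)-\frac14+\kappa(D-3)^2. \tag{A6}$$

Suppose that $L(h_j)=(|h_j|-1)^2$ for all $j$. By (A5), the left-hand side of (A6) is

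$$(Qy-k)^2-\frac14+\frac{Q^2-1}{12}(D-3)^2+(k^2-1)\Big(\frac D2-1\Big).$$

For $|k|=1$ this gives (A6). For $|k|\ge3$ the last two terms sum to at least $\frac32+\frac12(D-3)^2$, and $(Qy-k)^2+\frac14\ge\lambda(Qy)^2$. So (A6) holds again.

Finally, the first branch of $L$ applies on an interval contained in $\{h^2<5\}$. Suppose that $l\ge1$ of the points lie outside this interval. The other $n=Q-l$ points are consecutive, and their contribution to $\sum_j[L(h_j)-\frac14]$ is at least $-2l/3$:

- For $n\le1$ it is at least $-1/4$.
- For $n\ge2$ and $nt\ge2$, minimizing (A5) bounds it below by $-3n/[4(n^2-1)]\ge-1/2$.
- For $nt<2$, (A5) and $t\ge2/Q$ give a mean of $L$ of at least $(n^2-1)/(3Q^2)\ge\frac13-\frac{2l}{3Q}$.

Each outside point contributes $1+\lambda h_j^2$. The left-hand side of (A6) is therefore at least

$$\frac Q3-5\lambda Q^2+\lambda Q\sum_jh_j^2=\frac Q3-\frac14+\lambda(Qy)^2+\frac{\lambda(Q^2-1)D^2}{12}.$$

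Since $Q/3-5/4\ge5/12$, this proves (A6).
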